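# Local Termination: a short proof of the characterisation by partial algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Endrullis, de Vrijer and Waldmann have shown that a term rewriting system terminates on a set of ground terms exactly when it has a well-founded monotone partial model in which these terms are defined. They proved the same for relative termination.

We give a shorter proof of both results. The model consists of all terminating terms, with one-step rewriting as its relation. It is well-founded by definition, and its monotonicity and its model property reduce to the same fact: a reduct of a terminating term is terminating. The model does not depend on the set of start terms, so a single algebra certifies all true instances of local termination of a given system.

## 1. Introduction

Interpretation in a well-founded monotone algebra is a complete method for proving that all terms of a term rewriting system (TRS) terminate [Zan94]. It extends to relative termination [EWZ08]. Often, however, only some of the terms are meant to terminate. Take the rules

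$$e(s(s(x))) \to e(x) \qquad\qquad e(s(0)) \to e(s(0)).$$

Here $e$ terminates on the even numerals and loops on the odd ones. Termination on a given set $T$ of start terms is called *local* termination. (We return to this system in Example 3.4.)

In [EVW09, EVW10], Endrullis, de Vrijer and Waldmann characterise local termination by allowing the operations of the algebra to be partial, an idea they trace to work on infinitary normalisation [EGH+09]. Their main results are Theorem 3.5 of [EVW10] and its relative version, Theorem 4.6. We know of no proof other than theirs.

To obtain an algebra from a terminating set $T$, they start from the *family* of $T$, the set of subterms of its reducts. They equip it with two many-step relations and show that the strict one is well-founded on the family. They then observe that it absorbs the weak one, and apply a compatibility lemma to recover relative termination. Monotonicity and the model property are verified separately.

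We make two changes. The carrier is the set of *all* terminating terms, and the relations are the *one-step* rewrite relations. The definitions of [EVW10] permit this, since they require neither transitivity nor compatibility. The termination condition on the algebra then becomes the definition of its carrier, and the conditions on its operations reduce to two closure properties of that carrier.

The ingredients have precedents. Using terms as their own interpretations is the classical completeness argument [Zan94, EWZ08], and is also the basis of [EVW10]. Strongly normalising terms of combinatory logic, taken modulo conversion, are a known example of a partial combinatory algebra; see Bethke and Klop [BK96]. The direction from algebras to termination is the standard argument, and our version is in substance that of [EVW10, Lemma 4.5].

**Outline and Contribution.** Section 2 fixes the definitions, which are those of [EVW10]. In Section 3 we state the characterisation of local termination and reduce it to the relative case. Section 4 contains the proof, which relies on no earlier result. In Section 5 we derive the theorem on stepwise removal of rules. Our contribution is as follows:

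- The completeness proof dispenses with families, many-step orders, the compatibility lemma and a separate verification of well-foundedness.
- It yields slightly more: one algebra whose defined ground terms are exactly the terminating ones (Corollary 4.4).

## 2. Preliminaries

### Term rewriting

Fix a signature $\Sigma$ and a non-empty set $\mathcal X$ of variables. We write $\mathsf{Ter}(\Sigma,\mathcal X)$ for the set of terms and $\mathsf{Ter}(\Sigma,\varnothing)$ for the set of ground terms. A *TRS* $R$ is a set of rules $\ell\to r$ with $\ell\notin\mathcal X$ and $\mathit{Var}(r)\subseteq\mathit{Var}(\ell)$. Neither $\Sigma$ nor $R$ has to be finite.

The relation $\to_R$ is generated by two clauses:

- $\ell\sigma\to_R r\sigma$ for each rule $\ell\to r\in R$ and each substitution $\sigma$;
- if $u\to_R v$, then $f(\ldots,u,\ldots)\to_R f(\ldots,v,\ldots)$.

Thus variables admit no steps, and reducts of ground terms are ground.

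### Partial $\Sigma$-algebras

We write $E{\downarrow}$ if the expression $E$ is defined, which requires all its subexpressions to be defined. Asserting a relation between two expressions includes asserting that both are defined.

**Definition 2.1.** A *partial $\Sigma$-algebra* $\langle A,[\![\cdot]\!]\rangle$ has a non-empty carrier $A$ and a partial operation $[\![f]\!]:A^n\rightharpoonup A$ for each $n$-ary symbol $f$. Under an assignment $\alpha$ of elements of $A$ to variables, terms are evaluated by

$$[\![x,\alpha]\!]=\alpha(x),\qquad [\![f(t_1,\ldots,t_n),\alpha]\!]=[\![f]\!]([\![t_1,\alpha]\!],\ldots,[\![t_n,\alpha]\!]).$$

For ground $t$ we omit $\alpha$. A set $T$ of ground terms is *defined* if $[\![t]\!]{\downarrow}$ for all $t\in T$.

Evaluation commutes with substitution, by induction on $u$: if $\alpha(x)=[\![\sigma(x)]\!]$ for all $x\in\mathit{Var}(u)$, then $[\![u\sigma]\!]$ and $[\![u,\alpha]\!]$ are equal or both undefined.

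### Monotonicity and partial models

**Definition 2.2.** Let $\succ$ be any binary relation on the carrier of a partial $\Sigma$-algebra. The triple $\langle A,[\![\cdot]\!],\succ\rangle$ is a *monotone partial $\Sigma$-algebra* if, for every symbol $f$ and every argument position,

$$[\![f]\!](\ldots,a,\ldots){\downarrow}\ \ \&\ \ a\succ b\quad\Longrightarrow\quad [\![f]\!](\ldots,a,\ldots)\succ[\![f]\!](\ldots,b,\ldots). \tag{M}$$

The relation $\succ$ is a *partial model* for a TRS $R$ if, for all $\ell\to r\in R$ and $\alpha:\mathit{Var}(\ell)\to A$,

$$[\![\ell,\alpha]\!]{\downarrow}\quad\Longrightarrow\quad [\![\ell,\alpha]\!]\succ[\![r,\alpha]\!]. \tag{P}$$

Condition (M) is the conjunction of the properties called *closed* and *monotone* in [EVW10].

## 3. Local Termination

**Definition 3.1.** A relation $\to$ *terminates on* a set $B$ if no infinite $\to$-sequence starts in $B$. We write $\mathsf{SN}_R(T)$ if $\to_R$ terminates on $T$.

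**Definition 3.2.** A monotone partial $\Sigma$-algebra $\langle A,[\![\cdot]\!],\succ\rangle$ is *well-founded* if $\succ$ terminates on $A$.

**Theorem 3.3** ([EVW10, Theorem 3.5]). *For a TRS $R$ and a set $T$ of ground terms, the following are equivalent:*

1. *$\mathsf{SN}_R(T)$;*
2. *$T$ is defined in some well-founded monotone partial $\Sigma$-algebra whose relation $\succ$ is a partial model for $R$.*

*Proof.* This is Theorem 4.3 below with $S=\varnothing$. From (1) to (2), forget the second relation $\sqsupseteq$ of that theorem. From (2) to (1), take $\sqsupseteq$ to be empty. ∎

**Example 3.4.** For the TRS of the introduction take $A=\mathbb N$, $[\![0]\!]=0$ and $[\![s]\!](n)=n+1$. Let $[\![e]\!](n)=n$ for even $n$, and leave it undefined for odd $n$. Put $n\succ m$ if $n-m$ is positive and even.

Both unary operations satisfy (M). For the first rule, (P) reads $n+2\succ n$ with $n$ even. The left-hand side of the second rule is undefined. Since each term $e(s^{2n}(0))$ is defined, all these terms terminate.

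## 4. Local Relative Termination

For background on relative termination see [Ges91].

**Definition 4.1.** For relations $\to_1$ and $\to_2$ let ${\to_1}/{\to_2}$ be the composite $\to_2^*\cdot\to_1\cdot\to_2^*$. For TRSs $R$ and $S$ we abbreviate ${\to_R}/{\to_S}$ to $\to_{R/S}$, and write $\mathsf{SN}_{R/S}(T)$ if this relation terminates on $T$.

**Definition 4.2.** An *extended well-founded monotone partial $\Sigma$-algebra* $\langle A,[\![\cdot]\!],\succ,\sqsupseteq\rangle$ is a partial $\Sigma$-algebra with two relations, both satisfying (M), such that ${\succ}/{\sqsupseteq}$ terminates on $A$. We call it a *certificate for $R/S$* if $\succ$ is a partial model for $R$ and $\sqsupseteq$ is a partial model for $S$.

**Theorem 4.3** ([EVW10, Theorem 4.6]). *Let $R$ and $S$ be TRSs and $T$ a set of ground terms. Then $\mathsf{SN}_{R/S}(T)$ if and only if $T$ is defined in some certificate for $R/S$.*

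*Proof.* **Only if.** Let $N$ be the set of all terms from which no infinite $\to_{R/S}$-sequence starts. It contains $T$ and all variables, and it has two closure properties.

(a) *$N$ is closed under subterms.* An infinite sequence from $s$, placed in a context $C$, is an infinite sequence from $C[s]$.

(b) *$N$ is closed under $\to_R$ and $\to_S$.* A step from $s$ to $t$ followed by an infinite sequence from $t$ gives one from $s$: an $R$-step is itself a $\to_{R/S}$-step, and an $S$-step merges with the next $\to_{R/S}$-step.

Now restrict the term algebra to $N$. That is, let $[\![f]\!](t_1,\ldots,t_n)$ be $f(t_1,\ldots,t_n)$ if this term lies in $N$, and undefined otherwise. Let $\succ$ and $\sqsupseteq$ be the restrictions of $\to_R$ and $\to_S$ to $N$. Then ${\succ}/{\sqsupseteq}$ terminates by the definition of $N$.

An assignment $\alpha$ into $N$ is a substitution, and induction on $t$, using (a), gives

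$$[\![t,\alpha]\!]=t\alpha\ \text{ if } t\alpha\in N,\qquad [\![t,\alpha]\!]\ \text{ is undefined otherwise.} \tag{1}$$

So $T$ is defined. Conditions (M) and (P) for $\succ$ now concern the rewrite steps

$$f(\ldots,a,\ldots)\to_R f(\ldots,b,\ldots)\qquad\text{and}\qquad \ell\alpha\to_R r\alpha .$$

Both demand only that if the source of the step lies in $N$, then so does its target. This is (b). The same applies to $\sqsupseteq$ and $S$.

**If.** Let a certificate be given in which $T$ is defined. For ground terms $s$ and $t$ we show, by induction on the definition of $\to_R$, that

$$[\![s]\!]{\downarrow}\ \ \&\ \ s\to_R t\quad\Longrightarrow\quad [\![s]\!]\succ[\![t]\!]. \tag{2}$$

For a step $\ell\sigma\to_R r\sigma$, the terms $\sigma(x)$ with $x\in\mathit{Var}(\ell)$ are subterms of $s$ and hence defined, so (2) is (P) for $\alpha(x)=[\![\sigma(x)]\!]$. For a step $u\to_R v$ inside an argument, $u$ is defined, the induction hypothesis gives $[\![u]\!]\succ[\![v]\!]$, and (M) gives (2). The same holds for $\to_S$ and $\sqsupseteq$.

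The conclusion of (2) includes $[\![t]\!]{\downarrow}$, so these implications can be chained along a reduction. Evaluation would therefore turn an infinite $\to_{R/S}$-sequence starting in $T$ into an infinite ${\succ}/{\sqsupseteq}$-sequence, and there is none. ∎

The algebra on $N$ was built without reference to $T$. Reading (1) for ground terms gives:

**Corollary 4.4.** *For all TRSs $R$ and $S$ there is a certificate for $R/S$ in which a ground term is defined if and only if $\to_{R/S}$ terminates on it.*

**Example 4.5.** Over the signature $\{a,b,c,f\}$ let

$$R=\{a\to b,\ f(c)\to f(a)\},\qquad S=\{b\to c\}.$$

Because of the cycle $f(a)\to_R f(b)\to_S f(c)\to_R f(a)$, the only ground terms in $N$ are $a$, $b$ and $c$. The operation $[\![f]\!]$ is undefined on all three, so the second rule of $R$ satisfies (P) vacuously.

We have $a\succ b\sqsupseteq c$, but not $a\succ c$. Thus the inclusion ${\succ}\cdot{\sqsupseteq}\subseteq{\succ}$, through which the proof in [EVW10] passes, can fail in our algebra.

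**Remark 4.6.** The algebra built in [EVW10] has transitive and compatible relations, although the theorem does not ask for this. If these properties are wanted, they can be added to any certificate afterwards. Put

$${\succ'}=({\succ}/{\sqsupseteq})^+,\qquad {\sqsupseteq'}=({\succ}\cup{\sqsupseteq})^*.$$

Condition (M) is preserved by unions, composition and reflexive–transitive closure, and (P) is preserved by enlarging the relation. Moreover $\succ'$ terminates and ${\sqsupseteq'}\cdot{\succ'}\cdot{\sqsupseteq'}={\succ'}$, so the result is again a certificate.

**Remark 4.7.** The proof also covers the variant for open terms mentioned in [EVW10]. There the algebra comes with an assignment $\beta$, and $T$ is defined if $[\![t,\beta]\!]{\downarrow}$ for all $t\in T$. For 'only if', let $\beta$ be the inclusion of $\mathcal X$ in $N$. For 'if', read $[\![s,\beta]\!]$ for $[\![s]\!]$ throughout.

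## 5. Stepwise Removal of Rules

Suppose that the rules of a TRS $U$ are already known to apply only finitely often. They need not decrease the interpretation any more, but they must still keep terms defined. The following theorem expresses this, and follows from Theorem 4.3 along the lines of [EVW10].

**Theorem 5.1** ([EVW10, Theorem 5.2]). *Let $R$, $R'$ and $U$ be TRSs, and $T$ a set of ground terms with $\mathsf{SN}_{U/(R\cup R')}(T)$. The following are equivalent:*

1. *$\mathsf{SN}_{(U\cup R')/R}(T)$;*
2. *$T$ is defined in some certificate for $R'/R$ that carries a further relation $\leadsto$ satisfying (M) and forming a partial model for $U$.*

*Proof.* Given (1), take the certificate for $(U\cup R')/R$ supplied by Theorem 4.3, and let $\leadsto$ be $\succ$.

Now assume (2). The proof of implication (2) in Section 4 used only (M) and (P), so it applies to each of $R'$, $R$ and $U$ with its respective relation. Hence the set $T'$ of all $(U\cup R\cup R')$-reducts of terms in $T$ is defined, and Theorem 4.3 gives $\mathsf{SN}_{R'/R}(T')$.

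Suppose an infinite $\to_{(U\cup R')/R}$-sequence starts in $T$, and write it out in single steps. Only finitely many of these are $U$-steps, since otherwise cutting after each $U$-step would contradict the hypothesis on $T$. So some tail has no $U$-steps and infinitely many $R'$-steps. This tail starts in $T'$, and cutting it after each $R'$-step contradicts $\mathsf{SN}_{R'/R}(T')$. ∎

## 6. Conclusion

The characterisation of local and local relative termination rests on two observations. Terminating terms are closed under subterms and rewrite steps, and evaluation in a monotone partial model preserves rewrite steps from defined terms.

Like the algebra of [EVW10], the algebra on $N$ serves to prove completeness. Membership in $N$ is undecidable in general, so finding certificates for concrete systems remains the task of the automated methods developed there.

## References

[BK96] I. Bethke and J. W. Klop. Collapsing partial combinatory algebras. In *Higher-Order Algebra, Logic, and Term Rewriting (HOA '95)*, LNCS 1074. Springer, 1996.

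[EGH+09] J. Endrullis, C. Grabmayer, D. Hendriks, J. W. Klop and R. de Vrijer. Proving infinitary normalization. In *Types for Proofs and Programs (TYPES 2008)*, LNCS 5497. Springer, 2009.

[EVW09] J. Endrullis, R. de Vrijer and J. Waldmann. Local termination. In *Rewriting Techniques and Applications (RTA 2009)*, LNCS 5595. Springer, 2009.

[EVW10] J. Endrullis, R. de Vrijer and J. Waldmann. Local termination: theory and practice. *Logical Methods in Computer Science*, 6(3:20), 2010. arXiv:1006.4955.

[EWZ08] J. Endrullis, J. Waldmann and H. Zantema. Matrix interpretations for proving termination of term rewriting. *Journal of Automated Reasoning*, 40(2–3):195–220, 2008.

[Ges91] A. Geser. *Relative Termination*. Ulmer Informatik-Berichte 91-03, Universität Ulm, 1991.

[Zan94] H. Zantema. Termination of term rewriting: interpretation and type elimination. *Journal of Symbolic Computation*, 17(1):23–50, 1994.
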